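\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\rm(\arabic*),leftmargin=12mm,itemsep=1mm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Br}{\mathbb B_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\textbf{[#1]}}

\title[Spreadability implies braidability]{Spreadability implies braidability:\\ An approach through universal lifts}
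\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gohm and K\"ostler showed that braidable sequences of non-commutative random variables are spreadable. We prove the converse, which gives a braided version of Ryll-Nardzewski's theorem. Every spreadable sequence generating a von Neumann algebra with a faithful normal state becomes braidable in a larger such algebra, which is tracial or injective whenever the original one is. An example shows that the enlargement cannot be avoided. The method is to lift operators in a universal way to a product space. We parametrize all spreadable distributions by such lifts and show that the lifts still make sense when the index set carries a relation that is not an order. For states which need not be faithful, this allows us to determine exactly which quotients of the braid group realize all spreadable distributions. Somewhat surprisingly, a locally finite quotient with generators of order three is enough, whereas order two means exchangeability.
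\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An infinite sequence of random variables is \emph{exchangeable} if its joint distribution is invariant under permutations, and \emph{spreadable} if all its subsequences have the same joint distribution. Ryll-Nardzewski \cite{RN57} proved that the two notions agree in classical probability; see also \cite[Chapter 1]{Kal05}. Invariance under a semigroup of non-invertible maps is thus explained by the action of a group.

For non-commutative random variables the equivalence breaks down. Monotonically independent and identically distributed variables \cite{Mur01}, for instance, are spreadable but in general not exchangeable, and there are also examples with respect to faithful traces. K\"ostler \cite{Koe10} showed that spreadability nevertheless implies conditional independence over the tail algebra. Gohm and K\"ostler \cite{GK09} then replaced the symmetric group by the braid group
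\[
\Br=\bigl\langle \sigma_1,\sigma_2,\ldots \bigm| \sigma_n\sigma_{n+1}\sigma_n=\sigma_{n+1}\sigma_n\sigma_{n+1},\ \ \sigma_m\sigma_n=\sigma_n\sigma_m \text{ for } |m-n|\ge2\bigr\rangle .
\]
They call a sequence of random variables $\iota_n\colon A\to (M,\varphi)$, $n\ge0$, \emph{braidable} if there is an action $\beta$ of $\Br$ on $M$ by $\varphi$-preserving automorphisms with
\begin{equation}\label{eq:braidable}
\iota_n=\beta(\sigma_n\cdots\sigma_2\sigma_1)\circ\iota_0\quad(n\ge1)
\qquad\text{and}\qquad
\beta(\sigma_n)\circ\iota_0=\iota_0\quad(n\ge2).
\end{equation}
Braidability lies between the two classical symmetries:
\begin{equation}\label{eq:chain}
\text{exchangeable}\ \Longrightarrow\ \text{braidable}\ \Longrightarrow\ \text{spreadable}.
\end{equation}
The first implication cannot be reversed \cite{GK09}. Whether the second one can be reversed was left open there. Spreadability depends only on the distribution, and the algebra $M$ in \eqref{eq:braidable} need not be generated by the sequence. The problem is therefore the following.
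\begin{quote}
\emph{Does every spreadable sequence admit an ambient probability space in which it is braidable?}
\end{quote}
Evans, Gohm and K\"ostler recast the second implication of \eqref{eq:chain} in terms of semi-cosimplicial objects \cite{EGK17}, and studied the corresponding structures for Hilbert spaces, where there is no multiplication to be respected \cite{EGK}. Aiello, Del Vecchio and Rossi \cite{ADR} analyzed braidability for product states on twisted tensor products. For recent work on non-commutative de Finetti theory see also \cite{DR26}. To our knowledge, the question above has not been answered in general.

\subsection{Lifts, oriented sets, and braidings}
Our formulation in terms of lifts and faces is adapted from the work of Gerhold, Hasebe and Ulrich \cite{GHU23} on multi-faced independence. Instead of prescribing mixed moments, they lift the operators of each factor to a product of pointed pre-Hilbert spaces, compatibly with isometries. Positivity then comes for free, and different faces of an algebra may use different lifts to the same space. For $H=\C\Omega\oplus\hat H$, their lifts to the tensor product $H\otimes H$ are
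\begin{equation}\label{eq:GHU}
X\mapsto X\otimes P_\Omega+X_\gamma\otimes P_{\Omega^\perp},\qquad
X\mapsto P_\Omega\otimes X+P_{\Omega^\perp}\otimes X_\delta .
\end{equation}
Here $\gamma,\delta\in\mathbb T\cup\{0\}$ are suitable parameters, and $X_\gamma=u_\gamma Xu_\gamma^*$ with $u_\gamma=|\gamma|P_\Omega+\gamma P_{\Omega^\perp}$.

We read \eqref{eq:GHU} as follows. The product space is a direct sum indexed by the set $T$ of positions that are not in the vacuum. An operator lifted to position $i$ can only add $i$ to $T$ or remove it, and its action is a $2\times2$ block matrix which depends on how $i$ is placed relative to $T$. If arbitrary representations are admitted as blocks, this description turns out to cover \emph{every} spreadable distribution. Moreover, it only involves the order on the finite sets $T\cup\{i\}$. The lifts can therefore be defined on any set with an asymmetric relation, which we call an \emph{oriented set}, and every symmetry of this set is implemented by a unitary. We arrive at the scheme
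\begin{equation}\label{scheme}
\text{spreadable distribution}\ \rightleftarrows\ \text{lifting data}\ \to\ \text{lifts over an oriented set}\ \to\ \text{braiding},
\end{equation}
whose last arrow only requires a suitable action of $\Br$ on an oriented set.

\subsection{Main results}
We first establish the correspondence on the left of \eqref{scheme} (Theorem \ref{thm:structure}). The lifting data are not subject to any compatibility condition, so this is a parametrization of all spreadable distributions.

Our main result answers the question above affirmatively in the setting of \cite{GK09}, that is, for von Neumann algebras with faithful normal states (Theorem \ref{thm:main}). For a sequence generating $(M,\varphi)$ we prove
\[
\text{spreadable}\iff\text{braidable in an extension $(N,\psi)$ of $(M,\varphi)$.}
\]
The extension is tracial if $\varphi$ is a trace and injective if $M$ is injective, and the fixed point algebra of the braid group is the original tail algebra. The oriented set used here comes from Dehornoy's ordering of braids \cite{Deh94}. Faithfulness of $\psi$ is obtained by lifting two faces at once, namely the left and the right action of $A$. In general one cannot take $N=M$ (Proposition \ref{prop:example}).

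For states which need not be faithful we can say precisely how much of the braid group is needed (Theorem \ref{thm:quotients}). A quotient of $\Br$ realizes all spreadable distributions if and only if, in this quotient,
\[
\sigma_1^{-1}\notin\langle\sigma_2,\sigma_3,\ldots\rangle\,\sigma_1\,\langle\sigma_2,\sigma_3,\ldots\rangle .
\]
In particular, for each $d\ge3$ every spreadable distribution has a braiding with $\beta(\sigma_n)^d=\id$ and locally finite image (Corollary \ref{cor:finite}). Here the oriented set contains cycles, so the result cannot be reached by extending the sequence to a larger ordered index set. It is false for $d=2$, and for $d=3$ it is false if the state is required to be faithful.

\begin{rmq}
Several ingredients have a history. Extending a sequence to an arbitrary linear order, and letting order automorphisms act on the result, is the Ehrenfeucht--Mostowski construction from model theory. The Hilbert space decomposition in the proof of Theorem \ref{thm:structure} is a special case of Tsankov's results \cite{Tsa12} and is closely related to the labeled subspaces of \cite{EGK}; we include a direct proof by the classical spreading argument. Fock spaces indexed by finite structures appear in \cite{GM02}. For mixtures of the natural independences, product spaces over posets and directed graphs are constructed in \cite{Wys10,GJ26}. Deducing faithfulness from commuting left and right actions is familiar from reduced free products \cite{Voi85}.
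\end{rmq}

\subsection{General structure of the article}
Section \ref{sec:setup} fixes the terminology and recalls the facts that we use. Section \ref{sec:lifts} introduces the lifts and proves that they describe all spreadable distributions. Braidings are constructed in Section \ref{sec:arbitrary} for arbitrary states and in Section \ref{sec:faithful} for faithful normal states.

\section{Setup, notation and remarks}\label{sec:setup}

All $C^*$-algebras, $*$-homomorphisms and representations are unital. Inner products are linear in the second argument. We write $\N_0=\{0,1,2,\ldots\}$ and
\[
D=\langle\sigma_2,\sigma_3,\ldots\rangle\subset\Br .
\]

\begin{defi}
Let $A$ be a $C^*$-algebra and let $(M,\varphi)$ be a $C^*$-algebra with a state. A \emph{random family} over $A$ is a family of $*$-homomorphisms $\iota_i\colon A\to M$, $i\in I$. For $I=\N_0$ we speak of a \emph{random sequence}. Its \emph{distribution} is the collection of the moments
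\[
\varphi\bigl(\iota_{i_1}(a_1)\cdots\iota_{i_r}(a_r)\bigr),\qquad r\ge1,\ i_1,\ldots,i_r\in I,\ a_1,\ldots,a_r\in A .
\]
A random sequence is \emph{spreadable} if its moments depend on $i_1,\ldots,i_r$ only through their relative order. A \emph{braiding} of it is a homomorphism $\beta\colon\Br\to\Aut(M,\varphi)$ satisfying \eqref{eq:braidable}.
\end{defi}

The following computation is the reason why braidability implies spreadability \cite{GK09}. We need it for actions on arbitrary sets.

\begin{lm}\label{lm:braid}
Let $\Br$ act on a set, let $p_0$ be a point fixed by $D$, and put $p_n=\sigma_n\cdots\sigma_1p_0$.
\begin{enumerate}
\item We have $\sigma_kp_{k-1}=p_k$, and $\sigma_kp_n=p_n$ for $n\notin\{k-1,k\}$.
\item For all $0\le n_0<\cdots<n_r$ there is $b\in\Br$ with $bp_j=p_{n_j}$ for $j=0,\ldots,r$.
\end{enumerate}
\end{lm}

\begin{proof}
\textbf{(1):} If $n\le k-2$, then $\sigma_k$ fixes $p_0$ and commutes with $\sigma_1,\ldots,\sigma_n$, so it fixes $p_n$. In particular $\sigma_{k+1}$ fixes $p_{k-1}$, and hence
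\[
\sigma_kp_{k+1}=\sigma_k\sigma_{k+1}\sigma_kp_{k-1}=\sigma_{k+1}\sigma_k\sigma_{k+1}p_{k-1}=p_{k+1}.
\]
For $n>k+1$, use that $\sigma_k$ commutes with $\sigma_n\cdots\sigma_{k+2}$.

\noindent\textbf{(2):} Let $0\le m\le n$. By (1), the braid $\sigma_{m+1}\sigma_{m+2}\cdots\sigma_{n+1}$ fixes $p_j$ for $j<m$ and maps $p_j$ to $p_{j+1}$ for $m\le j\le n$. Every increasing tuple is reached from $(0,\ldots,r)$ by finitely many such moves.
\end{proof}

Applied to the set of $*$-homomorphisms $A\to M$ and to $p_0=\iota_0$, part (2) shows that a sequence with a braiding is spreadable. Part (1) shows that it is exchangeable if $\beta(\sigma_n)^2=\id$ for all $n$.

A \emph{$W^*$-probability space} is a von Neumann algebra $M$ with a faithful normal state $\varphi$. We let $M$ act on $L^2(M)$ with cyclic and separating vector $\xi$, and denote the modular operator, conjugation and automorphism group by $\Delta$, $J$ and $\theta^\varphi_t$. A von Neumann subalgebra is called \emph{expected} if it is the range of a normal $\varphi$-preserving conditional expectation. We use the following consequences of the theorems of Tomita and Takesaki; see \cite{Tak72} and \cite[Chapters VI and IX]{Tak03}.
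\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} A von Neumann subalgebra $M_0$ is expected if and only if it is invariant under $\theta^\varphi$. In this case $\theta^\varphi$ restricts to the modular group of $\varphi|_{M_0}$.
\item\label{T2} If $M_0$ is expected, then $\overline{M_0\xi}$ is invariant under $J$. The restrictions of $M_0$ and $JM_0J$ to this subspace are commutants of each other, and $\xi$ is cyclic for both.
\end{enumerate}

\begin{defi}
Let $(A,\varphi_0)$ and $(M,\varphi)$ be $W^*$-probability spaces. A \emph{$W^*$-random family} consists of normal $*$-homomorphisms $\iota_i\colon A\to M$ with $\varphi\circ\iota_i=\varphi_0$ and with expected ranges. For a set $F$ of indices, $M_F$ denotes the von Neumann algebra generated by the $\iota_i(A)$, $i\in F$. A $W^*$-random sequence is \emph{minimal} if $M=M_{\N_0}$. Its \emph{tail algebra} is $M^{\rm tail}=\bigcap_nM_{\{n,n+1,\ldots\}}$.
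\end{defi}

This is the framework of \cite{Koe10,GK09}. By \ref{T1} we have $\theta_t^\varphi\circ\iota_i=\iota_i\circ\theta^{\varphi_0}_t$, so every $M_F$ is expected. A sequence can always be made minimal by replacing $M$ with $M_{\N_0}$. If $\varphi$ is a trace, all subalgebras are expected.

\section{Universal lifts and spreadable distributions}\label{sec:lifts}

In Subsection \ref{subsec:lifts} we define the lifts and check their universality. Subsection \ref{subsec:structure} shows that no spreadable distribution is missed.

\subsection{Lifts over oriented sets}\label{subsec:lifts}

\begin{defi}
An \emph{oriented set} is a set $I$ with a relation $\prec$ such that $i\prec j$ and $j\prec i$ never hold simultaneously; in particular, $i\prec i$ never holds. Transitivity is not required. A \emph{chain} is a finite, possibly empty subset on which $\prec$ is a strict linear order. An \emph{embedding} $f\colon I\to I'$ is an injective map such that $i\prec j$ if and only if $f(i)\prec f(j)$.
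\end{defi}

\begin{defi}
\emph{Lifting data} for a $C^*$-algebra $A$ consist of
\begin{itemize}
\item Hilbert spaces $K_0,K_1,K_2,\ldots$ (possibly zero) and a unit vector $\Omega\in K_0$;
\item representations $\pi_{n,k}\colon A\to B(K_n\oplus K_{n+1})$ for $0\le k\le n$;
\item representations $\pi_n\colon A\to B(K_n)$ for $n\ge0$.
\end{itemize}
For an oriented set $I$ we define the product space
\[
H(I)=\bigoplus_{T\subset I\text{ chain}}K_T,
\]
where $K_T$ is a copy of $K_{|T|}$ and $\Omega\in K_\emptyset$. For $i\in I$, the \emph{lift} $\lambda_i=\lambda^I_i\colon A\to B(H(I))$ is the direct sum of the following representations, indexed by the chains $T$ with $i\notin T$:
\begin{equation}\label{eq:lift}
\begin{cases}
\pi_{|T|,k}\ \text{ on }K_T\oplus K_{T\cup\{i\}},\quad k=\#\{t\in T:t\prec i\}, &\text{if $T\cup\{i\}$ is a chain},\\[1mm]
\pi_{|T|}\ \text{ on }K_T, &\text{otherwise}.
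\end{cases}
\end{equation}
\end{defi}

Subsets of chains are chains, so each summand of $H(I)$ occurs exactly once in \eqref{eq:lift}, and $\lambda_i$ is indeed a representation. Distributions of lifts always refer to the vector state of $\Omega$. If $I$ is linearly ordered, the second case never occurs and the $\pi_n$ play no role.

For an embedding $f\colon I\to I'$, let $W_f\colon H(I)\to H(I')$ be the isometry which maps $K_T$ identically onto $K_{f(T)}$. The next statement is the counterpart of the universality and associativity axioms of \cite{GHU23}.

\begin{prop}\label{prop:universality}
For embeddings $f\colon I\to I'$ and $g\colon I'\to I''$, and for $i\in I$ and $a\in A$, we have
\[
W_f\Omega=\Omega,\qquad W_gW_f=W_{g\circ f},\qquad W_f\lambda^I_i(a)=\lambda^{I'}_{f(i)}(a)W_f .
\]
In particular, $(\lambda^{I'}_{f(i)})_{i\in I}$ has the same distribution as $(\lambda^I_i)_{i\in I}$.
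\end{prop}

\begin{proof}
The first two identities are clear. Let $T\subset I$ be a chain with $i\notin T$. Then $T\cup\{i\}$ is a chain if and only if $f(T)\cup\{f(i)\}$ is one, and $f$ preserves the numbers $|T|$ and $k$ in \eqref{eq:lift}. Thus $W_f$ maps each block of $\lambda_i^I$ identically onto a block of $\lambda^{I'}_{f(i)}$ carrying the same representation.
\end{proof}

We call the distribution of $(\lambda_n^{\N_0})_{n\in\N_0}$ the \emph{distribution of the lifting data}. It is spreadable by Proposition \ref{prop:universality}. More generally, a moment of $(\lambda_i^I)_{i\in I}$ whose indices form a chain equals the moment of this distribution with the same order pattern.

\begin{ex}\label{ex:tensor}
Let $H=\C\Omega\oplus\hat H$, let $A$ be $B(H)$ with a new unit adjoined, and put $K_n=\hat H^{\otimes n}$. Then
\[
K_n\oplus K_{n+1}=\hat H^{\otimes k}\otimes H\otimes\hat H^{\otimes(n-k)} .
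\]
For arbitrary $\gamma_{n,k}\in\mathbb T\cup\{0\}$ we can set $\pi_{n,k}(X)=\id\otimes X_{\gamma_{n,k}}\otimes\id$ for $X\in B(H)$, and $\pi_n(X)=0$. If $I$ has two comparable elements and $(\gamma_{0,0},\gamma_{1,0},\gamma_{1,1})=(1,\gamma,\delta)$, then $H(I)=H\otimes H$ and the two lifts are those in \eqref{eq:GHU}.

The choice $\gamma_{n,n}=1$ and $\gamma_{n,k}=0$ for $k<n$ gives monotone independence. In this case, if $X\Omega$ is a unit vector in $\hat H$, then
\begin{equation}\label{eq:monotone}
\langle\Omega,\lambda_0(X^*)\lambda_1(P_\Omega)\lambda_0(X)\Omega\rangle=1,\qquad
\langle\Omega,\lambda_1(X^*)\lambda_0(P_\Omega)\lambda_1(X)\Omega\rangle=0 .
\end{equation}
\end{ex}

\subsection{Classification of spreadable distributions}\label{subsec:structure}

\begin{thm}\label{thm:structure}
A random sequence over a $C^*$-algebra $A$ is spreadable if and only if its distribution is the distribution of some lifting data for $A$.
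\end{thm}

\begin{proof}
Sufficiency was observed above. Let a spreadable sequence be given. We realize it over the index set $\Q$ and show that compatibility with the order automorphisms of $\Q$ forces the form \eqref{eq:lift}.

\step{Step 1: a model over the rationals}
Define a linear functional on the algebraic unital free product of copies of $A$ indexed by $\Q$ as follows. Given an element, move its finitely many indices into $\N_0$ by an increasing injection, and evaluate the given distribution. By spreadability this is well-defined, positive, and invariant under $G=\Aut(\Q,<)$. Each copy of $A$ acts boundedly in the GNS representation, because $\|a\|^2-a^*a$ is the square of a self-adjoint element of $A$.

We obtain a Hilbert space $H$, representations $\kappa_q\colon A\to B(H)$ for $q\in\Q$ with a jointly cyclic unit vector $\Omega$, and a unitary representation $U$ of $G$ such that
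\begin{equation}\label{eq:covariance}
U_g\Omega=\Omega,\qquad U_g\kappa_q(a)U_g^*=\kappa_{g(q)}(a).
\end{equation}
For finite $S\subset\Q$, let $G_S$ be the pointwise stabilizer of $S$, let $H_S$ be the space of $G_S$-invariant vectors, and let $P_S$ be the projection onto $H_S$. The union of the $H_S$ is dense, since $\kappa_{q_1}(a_1)\cdots\kappa_{q_r}(a_r)\Omega\in H_{\{q_1,\ldots,q_r\}}$. We will use freely that every increasing bijection between finite subsets of $\Q$ extends to an element of $G$.

\step{Step 2: the identity $P_TP_S=P_{S\cap T}$}
Let $s\in S\setminus T$ and $S'=S\setminus\{s\}$. It suffices to show that $P_TP_S=P_TP_{S'}$, because removing the points of $S\setminus T$ one at a time then gives $P_TP_S=P_TP_{S\cap T}=P_{S\cap T}$.

Fix $\eta\in H_S$. Let $R$ be the $G_{S'}$-orbit of $s$, which is an interval of $\Q$. For $r\in R$ put $\eta_r=U_g\eta$, where $g\in G_{S'}$ and $g(s)=r$. This does not depend on $g$, and $U_g\eta_r=\eta_{g(r)}$ for all $g\in G_{S'}$. As $G_{S'}$ is transitive on the pairs $r<r'$ in $R$, there is $c\in\C$ with $\langle\eta_r,\eta_{r'}\rangle=c$ whenever $r<r'$.

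Choose $r_1<r_2<\cdots$ in an interval around $s$ which is disjoint from $S'\cup T$. Passing to a subsequence, we may assume that $\eta_{r_n}$ converges weakly to a vector $\zeta$. Then $\langle\eta_{r_m},\zeta\rangle=c$ for all $m$, and so $c=\|\zeta\|^2$ is real. It follows that $\langle\eta_r,\eta_{r'}\rangle=c$ for all $r\ne r'$, and therefore $\langle\eta_r,\zeta\rangle=c$ for all $r\in R$. For $g\in G_{S'}$ we find
\[
\langle U_g\zeta,\zeta\rangle=\lim_n\langle\eta_{g(r_n)},\zeta\rangle=\|\zeta\|^2 ,
\]
so that $\zeta\in H_{S'}$.

On the other hand, $\eta_{r_n}=U_{g_n}\eta$ for some $g_n\in G_{S'\cup T}$. Hence $P_{S'}\eta_{r_n}=P_{S'}\eta$ and $P_T\eta_{r_n}=P_T\eta$. In the limit we get $\zeta=P_{S'}\eta$ and $P_T\zeta=P_T\eta$. Thus $P_T\eta=P_TP_{S'}\eta$, as required.

\step{Step 3: the product space}
By Step 2 the projections $P_S$ commute. Put
\[
Q_T=P_T\prod_{t\in T}(1-P_{T\setminus\{t\}}).
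\]
For $T\subset S$, Step 2 also gives
\begin{equation}\label{eq:atoms}
Q_T=P_S\prod_{s\in S\setminus T}P_{S\setminus\{s\}}\prod_{t\in T}(1-P_{S\setminus\{t\}}).
\end{equation}
Consequently the $Q_T$ with $T\subset S$ are mutually orthogonal projections with sum $P_S$. It follows that $H=\bigoplus_TQ_TH$, where $T$ runs through all finite subsets of $\Q$.

Let $K_n=Q_{\{1,\ldots,n\}}H$, so that $\Omega\in K_0$. We have $U_gQ_TU_g^*=Q_{g(T)}$. If $g(T)=T$, then $g\in G_T$, so $U_g$ is the identity on $Q_TH$. Hence all $U_g$ with $g(\{1,\ldots,n\})=T$ restrict to one and the same unitary $K_n\to Q_TH$. These unitaries identify $H$ with $H(\Q)$ and $U_g$ with $W_g$.

\step{Step 4: the lifts}
By \eqref{eq:covariance}, $\kappa_q(A)$ commutes with $U_g$ whenever $g(q)=q$. It therefore commutes with $P_S$ for every $S\ni q$. Let $q\notin T$ and $S=T\cup\{q\}$. Formula \eqref{eq:atoms} yields
\[
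Q_T+Q_{T\cup\{q\}}=P_S\prod_{t\in T}(1-P_{S\setminus\{t\}}),
\]
and all the sets on the right hand side contain $q$. Thus $K_T\oplus K_{T\cup\{q\}}$ reduces $\kappa_q$.

The group $G$ is transitive on the pairs $(T,q)$, $q\notin T$, with given values of $n=|T|$ and $k=\#\{t\in T:t<q\}$. By \eqref{eq:covariance}, the restriction of $\kappa_q$ to this subspace is therefore a representation $\pi_{n,k}$ on $K_n\oplus K_{n+1}$ which depends only on $n$ and $k$. This says that $\kappa_q=\lambda_q^\Q$, and by construction $(\kappa_n)_{n\in\N_0}$ has the given distribution.

\step{Step 5: the remaining representations}
We still have to supply the $\pi_n$. Take any representation $\pi$ of $A$ on a Hilbert space $E$ with a unit vector $e$. Replace $K_n$, $\Omega$ and $\pi_{n,k}$ by $K_n\otimes E$, $\Omega\otimes e$ and $\pi_{n,k}\otimes\id$, and put $\pi_n=\id\otimes\pi$. This does not change the distribution.
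\end{proof}

\section{Braidings with respect to arbitrary states}\label{sec:arbitrary}

We now turn to the last arrow of \eqref{scheme}.

\begin{defi}
A \emph{braided oriented set} is an oriented set $I$ together with an action of $\Br$ by automorphisms and a point $p_0\in I$ which is fixed by $D$ and satisfies $p_0\prec\sigma_1p_0$. We write $p_n=\sigma_n\cdots\sigma_1p_0$.
\end{defi}

\begin{prop}\label{prop:braiding}
Let $I$ be a braided oriented set. Then $n\mapsto p_n$ is an embedding of $\N_0$ into $I$. For any lifting data, the sequence $(\lambda^I_{p_n})_{n\in\N_0}$ has the distribution of these data, and $\beta(b)=\Ad W_b$ is a braiding of it on $B(H(I))$.
\end{prop}

\begin{proof}
For $m<n$, Lemma \ref{lm:braid}\,(2) provides a braid which maps $(p_0,p_1)$ to $(p_m,p_n)$, so $p_m\prec p_n$. By asymmetry, $n\mapsto p_n$ is an embedding. Now apply Proposition \ref{prop:universality}. It identifies the distribution, and it shows that $b\mapsto W_b$ is a unitary representation which fixes $\Omega$ and satisfies $W_b\lambda_i(a)W_b^*=\lambda_{bi}(a)$. This gives \eqref{eq:braidable}.
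\end{proof}

\begin{thm}\label{thm:quotients}
Let $\Gamma$ be a quotient group of $\Br$, and let $s$ and $D_\Gamma$ be the images of $\sigma_1$ and $D$. The following are equivalent.
\begin{enumerate}
\item Every spreadable sequence, over any $C^*$-algebra, has the same distribution as a sequence with a braiding that factors through $\Gamma$.
\item $s^{-1}\notin D_\Gamma\,s\,D_\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{[(2)$\implies$(1)]} On $I=\Gamma/D_\Gamma$, define $gD_\Gamma\prec hD_\Gamma$ to mean $g^{-1}h\in D_\Gamma sD_\Gamma$. This relation is well-defined and invariant under left translations. If it held in both directions, the double cosets of $s$ and $s^{-1}$ would coincide, contrary to (2). So $I$ is a braided oriented set with $p_0=D_\Gamma$. Theorem \ref{thm:structure} and Proposition \ref{prop:braiding} give (1).

\step{(1)$\implies$(2)} Suppose that $s^{-1}=hsh'$ with $h,h'\in D_\Gamma$, and let $(\iota_n)$ have a braiding $\beta$ defined on $\Gamma$. Then $\beta(sh)\circ\iota_0=\iota_1$ and
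\[
\beta(sh)\circ\iota_1=\beta(shs)\circ\iota_0=\beta(h')^{-1}\circ\iota_0=\iota_0 .
\]
Hence $(\iota_0,\iota_1)$ and $(\iota_1,\iota_0)$ have the same distribution. By \eqref{eq:monotone}, this fails for the monotone sequence of Example \ref{ex:tensor}.
\end{proof}

\begin{cor}\label{cor:finite}
Let $d\ge3$. Every spreadable sequence has the same distribution as a sequence with a braiding $\beta$ such that $\beta(\sigma_n)^d=\id$ for all $n$ and $\beta(\Br)$ is locally finite.
\end{cor}

\begin{proof}
We use the Burau representation at the parameter $-1$, reduced modulo $d$, which is well known to be symplectic \cite{AC79}. Let $I$ be the free $\Z/d\Z$-module with basis $e_0,e_1,\ldots$, and let $\omega$ be the alternating bilinear form with $\omega(e_m,e_n)=1$ for $m<n$. Define
\[
v\prec w\quad\iff\quad\omega(v,w)=1 .
\]
This relation is asymmetric because $1\ne-1$ in $\Z/d\Z$.

For $r\in I$, the transvection $\tau_r(v)=v+\omega(v,r)r$ preserves $\omega$ and satisfies $\tau_r^d=\id$. Moreover, $g\tau_rg^{-1}=\tau_{g(r)}$ for every linear automorphism $g$ preserving $\omega$. If $\omega(r,r')=0$, it follows that $\tau_r$ and $\tau_{r'}$ commute. If $\omega(r,r')=1$, then $\tau_r\tau_{r'}(r)=r'$, and hence $\tau_r\tau_{r'}\tau_r=\tau_{r'}\tau_r\tau_{r'}$.

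Put $r_n=e_n-e_{n-1}$ for $n\ge1$. Then $\omega(e_j,r_n)$ equals $1$ for $j\in\{n-1,n\}$ and $0$ otherwise. So $\omega(r_n,r_{n+1})=1$, and $\omega(r_m,r_n)=0$ for $|m-n|\ge2$. Thus $\sigma_n\mapsto\tau_{r_n}$ is an action of $\Br$ on $I$. Explicitly, $\sigma_n$ maps $e_{n-1}$ to $e_n$, maps $e_n$ to $2e_n-e_{n-1}$, and fixes the other basis vectors. With $p_0=e_0$ we have a braided oriented set.

The generators $\sigma_1,\ldots,\sigma_n$ preserve the finite set spanned by $e_0,\ldots,e_n$ and fix all later basis vectors, so they generate a finite group of automorphisms of $I$. The claim now follows from Theorem \ref{thm:structure} and Proposition \ref{prop:braiding}.
\end{proof}

The bound $d\ge3$ is optimal, since $d=2$ forces exchangeability.

\section{Braidings with respect to faithful states}\label{sec:faithful}

The vector states of the previous section are in general not faithful, even on the algebra generated by the lifts. In Subsection \ref{subsec:twofaces} we show that faithfulness can be retained when the oriented set is a linear order. Subsection \ref{subsec:main} combines this with Dehornoy's ordering, and Subsection \ref{subsec:example} discusses the limits of the result.

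\subsection{Lifting two faces}\label{subsec:twofaces}

Let $I$ be linearly ordered. We call $F\subset I$ \emph{short} if there is an increasing injection $f\colon F\to\N_0$. In particular, finite sets are short.

\begin{prop}\label{prop:faithful}
Let $\iota_n\colon(A,\varphi_0)\to(M,\varphi)$, $n\in\N_0$, be a spreadable $W^*$-random sequence, and let $I$ be a nonempty linearly ordered set. There is a $W^*$-probability space $(N,\psi)$, generated by a $W^*$-random family $(\lambda_i)_{i\in I}$ over $(A,\varphi_0)$, with the following properties.
\begin{enumerate}
\item For every short $F\subset I$ and every increasing injection $f\colon F\to\N_0$, there is a state-preserving isomorphism $N_F\to M_{f(F)}$ which maps $\lambda_i(a)$ to $\iota_{f(i)}(a)$.
\item There is an action $\alpha\colon\Aut(I,<)\to\Aut(N,\psi)$ with $\alpha(g)\circ\lambda_i=\lambda_{g(i)}$.
\end{enumerate}
\end{prop}

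\begin{proof}
\textbf{[Step 1: a two-faced spreadable sequence]}
Let $\bar A$ be the complex conjugate of $A$, and let $B$ be the full unital free product of the $C^*$-algebras $A$ and $\bar A$. Define $j_n\colon B\to B(L^2(M))$ by
\[
j_n(a)=\iota_n(a),\qquad j_n(\bar a)=J\iota_n(a)J\qquad(a\in A).
\]
We claim that $(j_n)$ is spreadable with respect to the vector state of $\xi$. By linearity and continuity, it suffices to consider words in elements of the two faces $A$ and $\bar A$. Since $M$ commutes with $JMJ$, the corresponding moments have the form
\[
\langle\xi,xJyJ\xi\rangle=\langle x^*\xi,\Delta^{1/2}y^*\xi\rangle=\int_0^\infty u^{1/2}\,d\nu(u).
\]
Here $x$ and $y$ are products of elements $\iota_n(a)$, and $\nu$ is the complex spectral measure of $\Delta$ for the vectors $x^*\xi$ and $y^*\xi$. This measure is determined by the function
\[
t\mapsto\int_0^\infty u^{\mathrm it}\,d\nu(u)=\varphi\bigl(x\,\theta_t^\varphi(y^*)\bigr).
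\]
Because $\theta^\varphi_t\circ\iota_n=\iota_n\circ\theta_t^{\varphi_0}$, the right hand side is a moment of $(\iota_n)$. It is unchanged if the indices in $x$ and $y$ are moved simultaneously by an increasing map. This proves the claim.

\step{Step 2: the two families of lifts}
By Theorem \ref{thm:structure}, the distribution of $(j_n)$ comes from lifting data for $B$. For $i\in I$ and $a\in A$, write $\lambda_i(a)$ and $\rho_i(a)$ for the lifts of $a$ and of $\bar a$ to $H(I)$.

For $F\subset I$, let $\mathcal H_F$ be the closed cyclic subspace generated from $\Omega$ by all $\lambda_i(a)$ and $\rho_i(a)$ with $i\in F$. From now on we restrict all operators to $\mathcal H=\mathcal H_I$. Let $N$ be the von Neumann algebra on $\mathcal H$ generated by the $\lambda_i(A)$, $i\in I$, and let $\psi$ be the vector state of $\Omega$.

Let $F$ be short and let $f\colon F\to\N_0$ be an increasing injection. The lifts with indices $i\in F$ have the same distribution as $(j_{f(i)})_{i\in F}$. By \ref{T2}, the cyclic subspace of the latter family is $\overline{M_{f(F)}\xi}$. Hence there is a unitary
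\begin{equation}\label{eq:unitary}
\mathcal H_F\to\overline{M_{f(F)}\xi},\qquad\Omega\mapsto\xi,
\end{equation}
which intertwines $\lambda_i(a)$ with $\iota_{f(i)}(a)$ and $\rho_i(a)$ with $J\iota_{f(i)}(a)J$ for $i\in F$. Using \ref{T2} once more, we conclude:
\begin{itemize}
\item[($*$)] On $\mathcal H_F$, the operators $\lambda_i(a)$, $i\in F$, and the operators $\rho_i(a)$, $i\in F$, generate two von Neumann algebras which are commutants of each other. The vector $\Omega$ is cyclic for both.
\end{itemize}

\step{Step 3: faithfulness}
The union of the $\mathcal H_F$ with $F$ finite is dense in $\mathcal H$. By ($*$), the commutator of $\lambda_i(a)$ and $\rho_{i'}(a')$ vanishes on $\mathcal H_F$ for every finite $F\supset\{i,i'\}$, so it is zero. Thus all $\rho_i(a)$ lie in $N'$. Again by ($*$), $\Omega$ is cyclic for $N'$. It is therefore separating for $N$, and $\psi$ is faithful.

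Consequently, restriction to $\mathcal H_F$ is injective on $N_F$. Together with \eqref{eq:unitary}, this gives the isomorphism in (1). For $F=\{i\}$ it shows that $\lambda_i$ is normal and that $\psi\circ\lambda_i=\varphi_0$.

\step{Step 4: conditional expectations}
Let $F$ be short and let $e_F$ be the projection onto $\mathcal H_F$. It commutes with $\lambda_i(a)$ and $\rho_i(a)$ for $i\in F$. For $x\in N$, the compression $e_Fxe_F$ therefore commutes with all $\rho_i(a)$, $i\in F$. By ($*$) and Step 3, there is a unique $E_F(x)\in N_F$ with
\[
e_Fxe_F=E_F(x)e_F .
\]
The map $E_F$ is normal and completely positive, is the identity on $N_F$, and satisfies $E_F(x)\Omega=e_Fx\Omega$. So it is a $\psi$-preserving conditional expectation onto $N_F$. In particular, each $\lambda_i(A)$ is expected, and $(\lambda_i)_{i\in I}$ is a $W^*$-random family.

\step{Step 5: symmetries}
Let $g\in\Aut(I,<)$. By Proposition \ref{prop:universality}, the unitary $W_g$ fixes $\Omega$, maps $\mathcal H$ onto itself, and conjugates $\lambda_i$ to $\lambda_{g(i)}$. Thus $\alpha(g)=\Ad W_g$ satisfies (2).
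\end{proof}

\subsection{The braided Ryll-Nardzewski theorem}\label{subsec:main}

It remains to find a braided oriented set which is linearly ordered. Let $\Pi\subset\Br$ be the set of braids that can be written as a word in the $\sigma_n^{\pm1}$ which contains $\sigma_1$ but not $\sigma_1^{-1}$. We use the following theorem of Dehornoy \cite{Deh94}; its two parts are known as Properties A and C \cite{DDRW08}.

\begin{thm}[Dehornoy]\label{thm:dehornoy}
We have $1\notin\Pi$ and $\Br=\Pi\cup D\cup\Pi^{-1}$.
\end{thm}

\begin{lm}\label{lm:order}
The relation $bD<b'D\iff b^{-1}b'\in\Pi$ is a linear order on $\Br/D$. With left translations and $p_0=D$, it makes $\Br/D$ a braided oriented set.
\end{lm}

\begin{proof}
By definition, $D\Pi D=\Pi$ and $\Pi\Pi\subset\Pi$. So the relation is well-defined and transitive, and it is clearly invariant under left translations. By Theorem \ref{thm:dehornoy} it is irreflexive, and any two distinct cosets are comparable. Finally, $D$ fixes $p_0$, and $p_0<\sigma_1p_0$ because $\sigma_1\in\Pi$.
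\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For a minimal $W^*$-random sequence $\iota_n\colon(A,\varphi_0)\to(M,\varphi)$, the following are equivalent.
\begin{enumerate}
\item The sequence is spreadable.
\item There is a $W^*$-probability space $(N,\psi)$, containing $M$ as an expected subalgebra with $\psi|_M=\varphi$, in which the sequence has a braiding $\beta\colon\Br\to\Aut(N,\psi)$.
\end{enumerate}
In this case $(N,\psi)$ and $\beta$ can be chosen with the following additional properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $N$ is generated by an increasing sequence of expected subalgebras, the $n$-th of which is isomorphic to $M_{\{0,\ldots,n\}}$ by a state-preserving isomorphism. In particular, $\psi$ is a trace if $\varphi$ is a trace, and $N$ is injective if $M$ is injective.
\item The fixed point algebra of $\beta$ is $M^{\rm tail}$.
\end{enumerate}
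\end{thm}

\begin{proof}
The implication (2)$\implies$(1) is due to Gohm and K\"ostler and follows from Lemma \ref{lm:braid}.

\step{(1)$\implies$(2)}
Apply Proposition \ref{prop:faithful} to the linear order $I=\Br/D$ of Lemma \ref{lm:order}. Let $\beta$ be the composition of $\alpha$ with the action of $\Br$ on $I$. By Proposition \ref{prop:braiding} we have $p_0<p_1<p_2<\cdots$, so the sets $F_n=\{p_m:m\ge n\}$ are short. Proposition \ref{prop:faithful}\,(1) identifies the expected subalgebra $N_{F_0}$ with $M$ in such a way that $\lambda_{p_n}=\iota_n$. Since $\beta(b)\circ\lambda_i=\lambda_{bi}$, we get
\[
\beta(\sigma_n\cdots\sigma_1)\circ\iota_0=\lambda_{p_n}=\iota_n\quad(n\ge1),\qquad
\beta(\sigma_n)\circ\iota_0=\lambda_{p_0}=\iota_0\quad(n\ge2).
\]

\step{Property (a)}
Enumerate the countably infinite set $I$, and take the algebras $N_F$ where $F$ consists of the first $n+1$ elements. They have the stated properties by Proposition \ref{prop:faithful}. A normal state which is tracial on a weakly dense $*$-subalgebra is a trace. Injectivity passes to expected subalgebras and to weak closures of increasing unions \cite[Section VI]{Con76}.

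\step{Property (b)}
We keep the notation from the proof of Proposition \ref{prop:faithful}. As $\Omega$ is separating, $x\in N$ is fixed by $\beta$ if and only if $x\Omega$ is fixed by all $W_b$. Every nonempty finite set $T\subset I$ has an infinite orbit, because its minimum has one. The components of an invariant vector of $H(I)$ have constant norm along orbits, so the invariant vectors are exactly those in $K_\emptyset$. It remains to show that $x\Omega\in K_\emptyset$ if and only if $x\in M^{\rm tail}=\bigcap_nN_{F_n}$.

If $x\in N_{F_n}$, then $x\Omega\in\bigoplus_{T\subset F_n}K_T$. If this holds for all $n$, then $x\Omega\in K_\emptyset$.

Conversely, let $x\Omega\in K_\emptyset$, and fix $n$ and $\varepsilon>0$. Choose a finite set $F\subset I$ and a polynomial $y$ in the operators $\lambda_i(a)$, $i\in F$, with $\|x\Omega-y\Omega\|<\varepsilon$. Let $y'$ be obtained from $y$ by moving the indices with an increasing injection $f\colon F\to F_n$. By Proposition \ref{prop:universality}, the vectors $x\Omega-y\Omega$ and $x\Omega-y'\Omega$ are the images of one vector of $H(F)$ under the isometries induced by the inclusion $F\subset I$ and by $f$. Hence $\|x\Omega-y'\Omega\|<\varepsilon$. We conclude that $x\Omega\in\mathcal H_{F_n}$, so $E_{F_n}(x)\Omega=x\Omega$ and $x\in N_{F_n}$.
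\end{proof}

\begin{rmq}
If no analytic structure has to be preserved, Lemma \ref{lm:order} alone suffices. A spreadable linear functional on the free product of copies of an arbitrary unital algebra extends, by order patterns, to the free product indexed by $\Br/D$. The braid group acts on the latter by permuting the copies, and this action is a braiding. Thus spreadability also implies braidability in the purely algebraic setting, and the extended functional is positive if the original one is.
\end{rmq}

\subsection{An example with a faithful trace}\label{subsec:example}

One example shows both that the extension in Theorem \ref{thm:main} is needed and that Corollary \ref{cor:finite} does not carry over to faithful states. Related questions for twisted tensor products are studied in \cite{ADR}.

Let $\Lambda$ be the group of eventually constant sequences $(g_m)_{m\ge0}$ in the symmetric group $S_3$, whose unit we denote by $e$. Let $M$ be its group von Neumann algebra with the canonical trace. For $x\in S_3$, put
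\[
x_n=(\underbrace{e,\ldots,e}_{n},x,x,x,\ldots)\in\Lambda .
\]
The maps $x\mapsto x_n$ extend to $*$-homomorphisms $\iota_n\colon\C[S_3]\to M$. The element $x_nx_{n+1}^{-1}$ has the entry $x$ at place $n$ and the entry $e$ elsewhere, so the sequence $(\iota_n)$ is minimal.

A word in the elements $x_n$ has trace $1$ if, for every $m$, the letters with index at most $m$ multiply to $e$ in $S_3$. Otherwise its trace is $0$. This condition only depends on the relative order of the indices, so the sequence is spreadable. Note also that
\begin{equation}\label{eq:relations}
x_0y_1x_0^{-1}=(xyx^{-1})_1,\qquad\text{and}\qquad x_0=y_1\ \text{ only if }\ x=y=e .
\end{equation}

\begin{prop}\label{prop:example}\
\begin{enumerate}
\item The sequence $(\iota_n)$ has no braiding on $M$.
\item No sequence with the same distribution with respect to a faithful state has a braiding with $\beta(\sigma_1)^3=\id$.
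\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(1):} Let $C\subset S_3$ be the set of transpositions, and put
\[
c=\sum_{x\in C}x_0x_2^{-1}=\sum_{x\in C}(x,x,e,e,\ldots),\qquad
c'=\sum_{x\in C}x_1x_2^{-1}=\sum_{x\in C}(e,x,e,e,\ldots).
\]
By Lemma \ref{lm:braid}\,(1), a braiding would satisfy $\beta(\sigma_1)(c)=c'$. However, $c'$ is central in $M$, whereas $c$ does not commute with $(z,e,e,\ldots)$ for $z\ne e$.

\vspace{1mm}\noindent\textbf{(2):} Suppose that such a braiding exists. The statements \eqref{eq:relations} can be read off from moments, so by faithfulness they hold for the new sequence as well. Write $x_{[m]}=\beta(\sigma_1)^m(x_0)$ for $m\in\Z/3\Z$, so that $x_{[0]}=x_0$ and $x_{[1]}=x_1$. Then
\[
x_{[m]}\,y_{[m+1]}\,x_{[m]}^{-1}=(xyx^{-1})_{[m+1]}\qquad\text{for all }m\in\Z/3\Z .
\]
Fix $x,z\in S_3$, and put $w=zxz^{-1}$ and $u=x^{-1}w$. The elements $x_{[0]}$ and $x_{[1]}$ commute. Their conjugates by $z_{[2]}$ are $w_{[0]}$ and $x_{[1]}u_{[2]}$, so these commute too. We compute
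\[
w_{[0]}x_{[1]}u_{[2]}=(wxw^{-1})_{[1]}w_{[0]}u_{[2]},\qquad
x_{[1]}u_{[2]}w_{[0]}=x_{[1]}(uwu^{-1})_{[0]}u_{[2]} .
\]
Comparing the two expressions gives
\[
(x^{-1}wxw^{-1})_{[1]}=(uwu^{-1}w^{-1})_{[0]} .
\]
By \eqref{eq:relations}, $x$ commutes with $w$. Thus every element of $S_3$ would commute with all its conjugates, which is false for a transposition.
\end{proof}

\section{Conclusion and future research}

We have shown that spreadability and braidability describe the same distributions, for faithful normal states as well as for arbitrary states. The braid group therefore plays the role for non-commutative random variables that the symmetric group plays in Ryll-Nardzewski's theorem. The link between the two notions is the scheme \eqref{scheme}: once a spreadable distribution is written in terms of lifts, it inherits every symmetry of an oriented set.

For arbitrary states, Theorem \ref{thm:quotients} settles which quotients of $\Br$ suffice. For faithful states we do not have such a criterion. The proof of Theorem \ref{thm:main} works for every quotient $\Gamma$ such that $\Gamma/D_\Gamma$ carries an invariant linear order with $p_0<p_1$, while Proposition \ref{prop:example} rules out generators of order three. In particular, we do not know whether there is some $d\ge4$ such that every spreadable sequence with a faithful trace can be braided, in a larger algebra with a faithful trace, by automorphisms of order $d$.

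\end{document}
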